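\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1in]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\w}{\widetilde{\omega}}
\newcommand{\Ot}{\widetilde{O}}

\begin{document}
\title{Defrosted stars in full general relativity:\\ exact spectrum, lifetimes and instabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The defrosted star is a deformation, with parameter $\gamma$, of the frozen star model of a black hole mimicker. Its oscillations have so far been found to leading order in $\gamma$, with lifetimes that scale as $1/\gamma^2$. Here the linearized Einstein equations in its interior are solved exactly. We first show that, among perfect string fluids which support this geometry, only one linear response is both causal and stable at short wavelengths. It is that of a string cloud with a stiff fluid frozen to it. For this matter, the even-parity fluid equations decouple from the metric without approximation. We obtain the dispersion relations in closed form for both parities, all $\ell\geq2$ and all $0<\gamma<1/2$. The interior is then joined to the Schwarzschild exterior by the Israel conditions, for a reflecting core and a thin fluid surface layer. At small $\gamma$, the even-parity fluid modes are damped at a rate proportional to $\gamma^{2\ell+3}/\ln^2\gamma$, whose coefficient we calculate. We also find that such a star, of radius $R$, is unstable. Radial disturbances grow at a rate approaching $\sqrt3\,\gamma/R$ for a small core, whatever the structure of the core and surface. The fluid layer adds, for each $\ell\geq2$, a growing mode with a rate of order $\sqrt{\gamma\ln(1/\gamma)}/R$.
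\end{abstract}

\section{Introduction}

A frozen star is a horizonless object, barely larger than its Schwarzschild radius, whose radial pressure is the negative of its energy density. It can be sourced by a fluid of radial strings \cite{string}. To give it an oscillation spectrum, Brustein, Medved and Shindelman \cite{BMS1} introduced the ``defrosted'' interior
\be
ds^2=-\gamma\frac{r^2}{R^2}dt^2+\frac{dr^2}{\gamma}+r^2d\Omega^2\;.
\label{bg}
\ee
The spectrum matters because it is what would distinguish such an object from a black hole after a merger.

Let us write frequencies as $\omega=\gamma\w/R$. Working in the Cowling approximation and to leading order in $\gamma$, the authors of \cite{BMS1} found $\w^2=2\ell^2+\ell-4$ and left the damping time open. Even-parity metric perturbations were included in \cite{BMS2}, again at leading order. The result was $\w^2=\kappa^2+\ell(\ell+1)-2$, where $\kappa$ is the wave number conjugate to $\ln r$, together with a lifetime of order $R/\gamma^2$. The lifetime came from matching to a free outgoing wave at the surface. The same spectrum was recently obtained from a dyonic Born--Infeld Lagrangian \cite{BMS3}.

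The present paper goes further in four ways.
\begin{enumerate}
\item The response of the matter is derived from causality and short-wavelength stability, within the class of perfect string fluids \cite{SV}.
\item The interior equations are solved exactly in $\gamma$, with all metric perturbations retained. The even-parity fluid modes obey
\be
\left(\w^2-Q\right)\left(\w^2-(1-2\gamma)Q\right)=2(\ell-1)(\ell+2)\,\w^2\;,\qquad Q=1+\kappa^2\;.
\label{main}
\ee
The gravitational and odd-parity branches are found as well.
\item The damping time is calculated from the junction conditions and the Zerilli equation. It scales as $R\ln^2\gamma/\gamma^{2\ell+3}$.
\item Two instabilities are established, one in the bulk and one at the surface.
\end{enumerate}

Several ingredients come from other work. The suppression of low-frequency damping by the exterior potential barrier is familiar for other ultracompact objects \cite{CP}. Our bulk instability is of the type known for relativistic isothermal spheres \cite{Chavanis,HLR}. The surface layer is modeled on that of the thin-shell gravastar \cite{Pani}, and instabilities of fluid shells around other interiors were found in \cite{YBP,PSP,MP}. Odd-parity stability of a related geometry is discussed in \cite{Riojas}.

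Section 2 collects the general formalism, and Section 3 fixes the equation of state. The exact dispersion relations and the radial instability are derived in Section 4. Section 5 treats the matching to the exterior. An overview follows, along with two appendices on the junction conditions and the exterior solution. We set $8\pi G=1$ and $L=\ell(\ell+1)$.

\section{Perturbation equations: General setting}

\subsection{The matter and its stress tensor}

A perfect string fluid \cite{SV} is described by two fields $X^A$ that label the strings and a field $Z$ that labels the particles along each string. We take $X^A$ to be a point of the unit sphere and let $F$ be the pullback of its area form. The string density is $b=|F|$, the particle density is $n=|F\wedge dZ|$ and the Lagrangian is $-\rho(n,b)$. The stress tensor has the form that was assumed in \cite{BMS1,BMS2},
\be
T_{\mu\nu}=\rho u_\mu u_\nu+pk_\mu k_\nu+q\perp_{\mu\nu}\;,\qquad \rho+p=n\rho_n\;,\qquad q-p=b\rho_b\;.
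\label{T}
\ee
Here $u$ is the 4-velocity, $k$ is the unit vector along the strings and $\perp_{\mu\nu}=g_{\mu\nu}+u_\mu u_\nu-k_\mu k_\nu$. Subscripts on $\rho$ denote derivatives.

\subsection{Short waves}

Consider a local inertial frame with the strings along $x^3$, and perturb the labels to $x^i+e^i$. Up to total derivatives and cubic terms,
\be
\frac{\delta n}{n}=\nabla\cdot e-\tfrac12\dot e^2\;,\qquad
\frac{\delta b}{b}=\nabla_\perp\cdot e_\perp+\tfrac12(\partial_3e_\perp)^2-\tfrac12\dot e_\perp^2\;.
\ee
Let $A=n^2\rho_{nn}$, $B=nb\rho_{nb}$ and $C=b^2\rho_{bb}$. Twice the kinetic energy is $(\rho+p)\dot e^2+(q-p)\dot e_\perp^2$, and twice the potential energy is
\be
A(\nabla\cdot e)^2+2B(\nabla\cdot e)(\nabla_\perp\cdot e_\perp)+C(\nabla_\perp\cdot e_\perp)^2+(q-p)(\partial_3e_\perp)^2\;.
\label{pot}
\ee
Sound therefore travels along the strings with $c^2=A/(\rho+p)$. For a wave vector $(\kappa_\parallel,\kappa_\perp)$, and displacements in the plane that it spans with the strings, the form (\ref{pot}) has determinant
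\be
\kappa_\parallel^2\left[(AC-B^2)\kappa_\perp^2+A(q-p)\kappa_\parallel^2\right]\;.
\label{det}
\ee
If this is negative in some direction, there are waves whose growth rate increases without bound with the wave number. We call the matter \emph{admissible} if all short waves have real frequencies and phase speeds of at most one.

\subsection{Variation of the curvature}

Write the background as $g_{ab}dx^adx^b+r^2\sigma_{AB}d\theta^Ad\theta^B$. Let $\nabla_a$ and $\mathcal R$ be the derivative and scalar curvature of $g_{ab}$, let $D_A$ be the derivative on the unit sphere and put $V_a=\partial_a\ln r$. We use the Regge--Wheeler gauge, which is completely fixed for $\ell\geq2$. The formulas below are the Ricci form of the equations of \cite{GS}.

An even-parity perturbation is $\delta g_{ab}=h_{ab}Y$, $\delta g_{AB}=r^2KY\sigma_{AB}$, with $Y$ a spherical harmonic. The trace-free part of $\delta R_{AB}$ is proportional to $h^a{}_a$. The tensor (\ref{T}) gives it no source at first order, so $h^a{}_a=0$. With $d_a=\nabla^bh_{ab}$, the remaining components are
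\begin{align}
\delta R_{aA}&=\tfrac12(d_a-\partial_aK)D_AY\;,\label{RaA}\\
\delta R_{AB}&=\tfrac12\left[LK-\nabla^a\nabla_a(r^2K)+\nabla_a(h^{ab}\partial_br^2)\right]Y\sigma_{AB}\;,\label{RAB}\\
\delta R_{ab}&=\Big[\tfrac12\left(\mathcal R+L/r^2\right)h_{ab}+V^c\nabla_ch_{ab}-2V_{(a}d_{b)}+g_{ab}\left(2V^cd_c+\tfrac12\nabla^cd_c\right)\nonumber\\
&\qquad-\nabla_a\nabla_bK-2V_{(a}\partial_{b)}K\Big]Y\;.\label{Rab}
\end{align}

An odd-parity perturbation is $\delta g_{aA}=r^2\mathcal A_aS_A$, with $S_A=\epsilon_A{}^BD_BY$. Put $\mathcal F_{ab}=\partial_a\mathcal A_b-\partial_b\mathcal A_a$, and let the background have $R_{AB}=\mu\sigma_{AB}$. Then
\be
\delta R_{aA}=\left[-\frac{\nabla^b(r^4\mathcal F_{ba})}{2r^2}+\left(\frac{L-2}{2}+\mu\right)\mathcal A_a\right]S_A\;,\quad
\delta R_{AB}=\nabla^a(r^2\mathcal A_a)D_{(A}S_{B)}\;.
\label{Rodd}
\ee

\section{Defrosted star: Background and equation of state}

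\subsection{Background geometry}

We set $R=1$ except in final results, and define
\be
T=\gamma t\;,\qquad y=\ln r\;,\qquad \mu=1-2\gamma\;,\qquad \Delta=\partial_y^2+2\partial_y\;.
\ee
A prime denotes $\partial_y$. Modes depend on time as $e^{-i\omega t}=e^{sT}$, so that $s=-i\w$. The metric (\ref{bg}) and its source are, exactly,
\be
ds^2=\frac{r^2}{\gamma}(-dT^2+dy^2)+r^2d\Omega^2\;,\qquad r^2(\rho,p,q)=(1-\gamma,\,3\gamma-1,\,\gamma)\;.
\label{bg2}
\ee
We take $0<\gamma<1/2$. The \emph{bulk} is the region $r_c<r<R$ where this form holds, with $r_c$ the radius of the regularized core. In terms of $y$, it is $-\Lambda<y<0$ with $\Lambda=\ln(R/r_c)$.

\subsection{The response of the matter}

The background does not by itself determine how the matter responds. In \cite{BMS1}, the background ratio $dp/d\rho\simeq-1$ was also applied to the perturbations. This led to $r^{-3}\partial_r(r^5\partial_r\widetilde{\delta p})+(L-\w^2)\widetilde{\delta p}=0$ for the rescaled pressure perturbation. Inserting $\widetilde{\delta p}=r^{-2+i\kappa}$ gives $\w^2=L-4-\kappa^2$, so that short radial waves grow arbitrarily fast. We therefore look for an admissible $\rho(n,b)$.

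Spherical symmetry gives $b\propto r^{-2}$. By Eqs.~(\ref{T}) and (\ref{bg2}), $n\rho_n=2\gamma/r^2$ and $b\rho_b=\mu/r^2$. The relation $d\rho=\rho_ndn+\rho_bdb$ then gives $n\propto1/r$. We normalize the densities to $n=1/r$ and $b=1/r^2$, so that $\rho_n=2\gamma n$ and $\rho_b=\mu$ along the curve $b=n^2$. Differentiating these two relations along the curve, we find $A+2B=\rho+p$ and $B+2C=0$. Hence
\be
B=\tfrac12(1-c^2)(\rho+p)\;,\qquad C=-\tfrac12B\;,\qquad AC-B^2=-\tfrac14(1-c^2)(\rho+p)^2\;.
\ee

If $c^2<1$, the determinant (\ref{det}) is negative for small $\kappa_\parallel/\kappa_\perp$. If $c^2>1$, sound is superluminal. Admissibility thus requires $c=1$ and $B=C=0$. Conversely, for these values the form (\ref{pot}) is $(\rho+p)(\nabla\cdot e)^2+(q-p)(\partial_3e_\perp)^2$. It lies between zero and $\kappa_\parallel^2+\kappa_\perp^2$ times the kinetic form, so the matter is admissible.

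The linearized equations involve only the first two derivatives of $\rho$. We conclude that \emph{every admissible string fluid which supports the defrosted star has the same linear perturbations as}
\be
\rho=\mu b+\gamma n^2\;.
\label{eos}
\ee
This is a string cloud \cite{Letelier} together with a stiff fluid that can slide along the strings but cannot cross them.

In terms of $\pi_\mu=\sqrt{2\gamma}\,nu_\mu$, the Einstein equations and the Euler equation along the strings are
\be
R_{\mu\nu}=\pi_\mu\pi_\nu+\mu b\perp_{\mu\nu}\;,\qquad u^\mu k^\nu(\partial_\mu\pi_\nu-\partial_\nu\pi_\mu)=0\;.
\label{EE}
\ee
In the background, $\pi=-\sqrt2\,dT$.

\section{Defrosted star: Exact equations and dispersion relations}

\subsection{Even parity}

Let $\ell\geq2$ and $s\neq0$. We write $h_{ab}=(r^2/\gamma)H_{ab}$, with $H_{TT}=H_{yy}=H$ and $H_{Ty}=J$. The matter is displaced by $\delta y=\zeta Y$ and $\delta\theta^A=-\chi D^AY$, so that $X^A=\theta^A+\chi D^AY$. The Euler equation says that $\delta\pi_a$ is a gradient. Therefore
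\be
\delta\pi_a=-\sqrt2\,\partial_a\psi\,Y\;,\qquad \delta\pi_A=-\sqrt2\,\gamma s\chi D_AY\;,\qquad s\zeta=-\psi'-J\;,
\label{kin}
\ee
where the last two relations follow by lowering the index on $u^\mu$.

We also have $\delta b/b=-(L\chi+K)Y$ and, to first order, $\perp_{AB}=g_{AB}$, $\perp_{aA}=r^2\partial_a\chi D_AY$ and $\perp_{ab}=0$. Equation (\ref{EE}) then gives
\be
\delta R_{aA}=(\mu\partial_a\chi+2\gamma s\chi\delta_a^T)D_AY\;,\quad
\delta R_{AB}=-\mu L\chi Y\sigma_{AB}\;,\quad
\delta R_{ab}=4\delta^T_{(a}\partial_{b)}\psi\,Y\;.
\ee

For the metric (\ref{bg2}), $\mathcal R=0$, $V_a=\delta_a^y$ and $V^c\nabla_ch_{ab}=H_{ab}'$. Further, $\nabla_a\nabla_bK+2V_{(a}\partial_{b)}K=\partial_a\partial_bK+\eta_{ab}K'$, and
\be
d_T=J'+2J-sH\;,\qquad d_y=H'+2H-sJ\;.
\label{dd}
\ee
Equation (\ref{RaA}) becomes
\be
d_T=s(K+2\chi)\;,\qquad d_y=K'+2\mu\chi'\;.
\label{e1}
\ee
Equation (\ref{RAB}) and the combination $\delta R_{yy}-\delta R_{TT}$ become
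\begin{align}
LK-\gamma\left[(\partial_y+2)^2-s^2\right]K+2\gamma d_y&=-2\mu L\chi\;,\label{e2}\\
(\partial_y+2)d_y-sd_T-(\Delta-s^2)K&=-4s\psi\;.\label{e3}
\end{align}
The last two equations are $\delta R_{TT}+\delta R_{yy}$ and $\delta R_{Ty}$. By Eq.~(\ref{dd}), they contain no derivatives of $H$ or $J$,
\begin{align}
(L/\gamma-4)H+2sJ&=K''+s^2K+4s\psi\;,\label{e4}\\
(L/\gamma-4)J+2sH&=2sK'+4\psi'\;.\label{e5}
\end{align}
With $a_\pm=L/\gamma-4\pm2s$, they are equivalent to
\be
a_\pm(H\pm J)=(\partial_y\pm s)\left[(\partial_y\pm s)K\pm4\psi\right]\;.
\label{recon}
\ee

We now show that the whole system reduces to
\begin{align}
E_\psi&\equiv(\Delta-s^2)\psi-(L-2)s\chi=0\;,\label{m1}\\
E_\chi&\equiv(\mu\Delta-s^2)\chi+2s\psi=0\;,\label{m2}\\
E_K&\equiv(\Delta-s^2+4-L/\gamma)K-2\mu(L\chi/\gamma+2\chi')=0\;.\label{m3}
\end{align}
Given Eq.~(\ref{e1}), Eqs.~(\ref{e2}) and (\ref{e3}) are just $E_K=0$ and $E_\chi=0$. Next, note that $d_y\pm d_T=(\partial_y+2\mp s)(H\pm J)$ and $(\partial_y+2\mp s)(\partial_y\pm s)=\Delta-s^2\pm2s$. Applying $\partial_y+2\mp s$ to Eq.~(\ref{recon}), we obtain the identity
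\be
a_\pm\left[d_y\pm d_T-(\partial_y\pm s)K-2\mu\chi'\mp2s\chi\right]=(\partial_y\pm s)E_K+4E_\chi\pm4E_\psi\;.
\label{ident}
\ee
The bracket vanishes by Eq.~(\ref{e1}), and so $E_\psi=0$.

Conversely, let $a_+a_-\neq0$, take any solution of Eqs.~(\ref{m1})--(\ref{m3}), and define $H$, $J$ and $\zeta$ by Eqs.~(\ref{recon}) and (\ref{kin}). Then Eq.~(\ref{ident}) gives Eq.~(\ref{e1}), from which Eqs.~(\ref{e2}) and (\ref{e3}) follow. Particle conservation follows from the Bianchi identity. Thus, \emph{for $sa_+a_-\neq0$, Eqs.~(\ref{m1})--(\ref{m3}) are equivalent to the full even-parity Einstein--matter system.}

The fluid equations (\ref{m1}) and (\ref{m2}) contain no metric variable, and all coefficients are constant. On $e^{(-1+i\kappa)y}$, the operator $\Delta$ equals $-Q$ with $Q=1+\kappa^2$. The determinant of the two fluid equations gives the dispersion relation (\ref{main}). Its left side minus its right side is positive at $\w^2=0$ and negative at $\w^2=Q$, so both roots $\w^2$ are positive for real $\kappa$. As $\gamma\to0$, the two branches tend to
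\be
\w=\sqrt{1+\kappa^2+\tfrac12(L-2)}\;\pm\;\sqrt{\tfrac12(L-2)}\;.
\ee
The solutions with $\chi=\psi=0$ form a third, gravitational branch,
\be
\omega^2R^2=\gamma L+\gamma^2(\kappa^2-3)\;.
\label{grav}
\ee
It is missed by an expansion in $\gamma$ at fixed $\w$.

In the Cowling approximation, $\nabla^\mu\delta\pi_\mu=0$ would give Eq.~(\ref{m1}) with $L$ in place of $L-2$. That approximation therefore does not become exact as $\gamma\to0$.

\subsection{Odd parity}

Now let $X^A=\theta^A+\chi S^A$. The sources in Eq.~(\ref{EE}) are $\delta R_{AB}=0$ and $\delta R_{aA}=[\mu\partial_a\chi-2\gamma\delta^T_a(\mathcal A_T-s\chi)]S_A$. The angular equation in (\ref{Rodd}) is solved by $\mathcal A_y=s\Phi$ and $\mathcal A_T=\Phi'+2\Phi$, for which $\mathcal F_{Ty}=-(\Delta-s^2)\Phi$. The other two equations are
\be
(\partial_y+2)\left[L-\gamma(\Delta-s^2)\right]\Phi=2s\chi\;,\qquad
s\left[L-4\gamma-\gamma(\Delta-s^2)\right]\Phi=2\mu\chi'\;.
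\ee
Eliminating $\chi$, we find the exact relation
\be
(\w^2-\mu Q)\left(L+\gamma Q-\gamma\w^2\right)=4\gamma\w^2\;.
\label{odd}
\ee
Both roots are positive if $\sqrt{\gamma\mu Q}+2\sqrt\gamma<\sqrt{L+\gamma Q}$. This holds because, by the Cauchy--Schwarz inequality and $\mu+2\gamma=1$, the left side is at most $\sqrt{2+\gamma Q}$. At small $\gamma$, one root is a transverse string wave with $\w^2\simeq Q$. The other is a gravitational wave with $\omega^2R^2\simeq\gamma L$.

\subsection{Radial motion}

For $\ell=0$, we keep $r$ as the areal radius and write $\delta g_{TT}=(r^2/\gamma)H_0$. Then $\delta b=0$ and $r^2\delta\rho=r^2\delta p=2\gamma\,\delta n/n$. The $Ty$, $TT$ and $yy$ Einstein equations are
\be
\delta g^{rr}=2\gamma\zeta\;,\qquad (\partial_y+1)\delta g^{rr}=-r^2\delta\rho\;,\qquad r^2\delta p=3\,\delta g^{rr}-\gamma H_0'\;.
\ee
They give $\delta n/n=-\zeta'-\zeta$ and $H_0'=2\zeta'+8\zeta$. The Euler equation is $\partial_T^2\zeta=(H_0/2-\delta n/n)'$. For $U=e^y\zeta$, it becomes
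\be
\partial_T^2U=U''+3U\;,\qquad\text{that is,}\qquad \w^2=\kappa^2-3\;.
\label{rad}
\ee
This equation does not depend on $\gamma$. At $\gamma=1/2$, the strings disappear and the background is the singular isothermal sphere with $p=\rho$. The defrosted star thus inherits the instability of that sphere (cf.\ \cite{Chavanis,HLR}).

The growth can be exhibited without any boundary conditions. Start with $U=0$ and $\partial_TU=U_1\geq0$, where $U_1$ is supported within a distance $d$ of $y_0=-\Lambda/2$. The disturbance reaches neither the core nor the surface before $T=\Lambda/2-d$. For $d<T<\Lambda/2-d$, the solution of Eq.~(\ref{rad}) is
\be
U(T,y_0)=\frac12\int I_0\!\left(\sqrt{3\left[T^2-(y-y_0)^2\right]}\right)U_1(y)\,dy\;,
\ee
with $I_0$ the modified Bessel function. This grows as $e^{\sqrt3T}/\sqrt T$. So \emph{a radial disturbance is amplified by a factor of order $(R/r_c)^{\sqrt3/2}/\sqrt\Lambda$ before the core or surface can act on it.} The mass and radius of the star are unchanged during this time, so constraining them would not help.

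Suppose, in addition, that the core and surface are conservative, so that the radial problem is self-adjoint. For displacements supported in the bulk, its Rayleigh quotient is $\int(U'^2-3U^2)dy/\int U^2dy$. The trial functions $\sin(N\pi y/\Lambda)$ give one unstable direction for each positive integer $N<\sqrt3\Lambda/\pi$. The largest growth rate obeys
\be
{\rm Im}\,\omega\;\geq\;\frac{\gamma}{R}\sqrt{3-\frac{\pi^2}{\Lambda^2}}\qquad\text{for}\qquad \frac{R}{r_c}>e^{\pi/\sqrt3}\approx6.13\;.
\label{radrate}
\ee

\section{Defrosted star: Frequencies and lifetimes}

We return to even parity with $\ell\geq2$ and impose boundary conditions. It is convenient to use $j=J/s$ and $\Pi=s\psi$. In these variables, the equations have real coefficients and depend on $s$ only through $z=\w^2=-s^2$.

\subsection{Boundary conditions}

We model the core as a reflecting wall, with $\chi=\psi=K=0$ at $y=-\Lambda$. This leaves a three-dimensional space of interior solutions.

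Let $\varpi=1-3\gamma>0$. The metric (\ref{bg}) joins continuously to a Schwarzschild metric with $f=1-2M/r$ and $2M=1-\gamma$. The derivative of $g_{tt}$ jumps, which requires a surface layer with energy density $\Sigma=0$ and pressure $P=\varpi/(2\sqrt\gamma)$. As in \cite{Pani}, we treat the layer as a perfect fluid with $\delta P=v^2\delta\Sigma$, for a constant $v\geq0$. Its particles are taken to be the ends of the strings.

Appendix A shows that the junction conditions are
\begin{gather}
K_+=K\;,\qquad \gamma H_+=\gamma H+\varpi\zeta\;,\qquad j_+=j+\varpi\chi\;,\label{j1}\\
\varpi\left[2\zeta-H-2\gamma s^2\chi-2v^2(L\chi+K+2\zeta)\right]=4\mu(\gamma\chi'-\zeta)\;,\label{j2}
\end{gather}
where all quantities are evaluated at the surface and $+$ marks exterior values. The exterior values belong to a vacuum solution exactly when (Appendix B)
\be
2(L+\varpi)\gamma H_++\left[(1-\gamma)\varpi-2\gamma(L-2)-4\gamma^2s^2\right]K+\left[(1-\gamma)L+4\gamma^2s^2\right]j_+=0\;.
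\label{x1}
\ee
The Zerilli function of that solution and its tortoise derivative are
\be
\Psi=\frac{2(K-j_+)}{L+\varpi}\;,\qquad \Psi_*=K-\left[\tfrac12L+O(\gamma)\right]\Psi\;.
\label{x2}
\ee
The wave is outgoing at infinity when
\be
\Psi=-\Xi(\omega)\Psi_*\;,
\label{x3}
\ee
where $\Xi$ is a property of the Schwarzschild exterior alone. Equations (\ref{j2}), (\ref{x1}) and (\ref{x3}) are the three conditions for a quasinormal mode.

From now on, $\gamma\to0$ at fixed $\ell$, $\Lambda$ and $v$. The symbol $\Ot$ denotes a bound up to powers of $\ln(1/\gamma)$. Appendix B gives $\Xi=\Xi_0+\Ot(\gamma+|\omega|)$, with
\be
\Xi_0=\ln\frac1\gamma-\sum_{i=1}^{\ell-2}\frac1i-\sum_{i=1}^{\ell+2}\frac1i-\frac{6}{L(L-2)}\;.
\label{Xi0}
\ee
For real $\omega>0$ of order $\gamma$, it also gives
\be
{\rm Im}\,\Xi=C_\ell^2\,\omega^{2\ell+1}\left[1+\Ot(\gamma)\right]\;,\qquad C_\ell=\frac{(\ell-2)!\,(\ell+2)!}{(2\ell)!\,(2\ell+1)!!}\;.
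\label{ImXi}
\ee

\subsection{Motion of the surface}

We need two frequency ranges:
\begin{itemize}
\item[(i)] $\w$ lies near a fixed positive number;
\item[(ii)] $s=\sigma/\sqrt\gamma$, with $\sigma$ real and $1\leq\sigma\leq\ln(1/\gamma)$.
\end{itemize}
In both, $sa_+a_-\neq0$. Let $m_s$ be the surface value of $|\chi|+|\zeta|+|K|$, and let $m_b$ be the bulk maximum of $|\chi|+|\chi'|+|\Pi|$. Errors will be measured by $\epsilon=\gamma^{1/2}m_s+\gamma^{3/2}m_b$.

First we eliminate $H$ and $j$. Equations (\ref{e5}) and (\ref{kin}) give the first relation below. The second follows from Eq.~(\ref{e4}), after $K''$ is removed with Eq.~(\ref{m3}) and $K'$ with the first relation:
\begin{align}
Lj&=2\gamma(K'-H-2\zeta)\;,\label{i1}\\
(L-2\gamma)H+(L+2\gamma s^2)j&=(L-4\gamma+2\gamma s^2)K+2\mu L\chi+4\gamma(\mu\chi'+\Pi-\zeta)\;.\label{i2}
\end{align}

To estimate $K'$, let $\widehat K=e^y(K+2\chi)$ and $m^2=L/\gamma+s^2-3$. Equations (\ref{m2}) and (\ref{m3}) give
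\be
\widehat K''-m^2\widehat K=e^y\mathcal G\;,\qquad \mathcal G=(8-4L)\chi+4\mu\chi'+\frac4\mu(\gamma s^2\chi-\Pi)=\Ot(m_b)\;.
\ee
Since $\widehat K(-\Lambda)=0$,
\be
\widehat K'(0)=m\coth(m\Lambda)\widehat K(0)+\int_{-\Lambda}^0\frac{\sinh m(y+\Lambda)}{\sinh m\Lambda}\,e^y\mathcal G\,dy\;.
\ee
Up to logarithms, $m$ is of order $\gamma^{-1/2}$. Hence $\gamma K'=-2\gamma\chi'+\Ot(\epsilon)$ at the surface, and
\be
Lj=-4\gamma\chi'+\Ot(\epsilon)\;.
\label{jest}
\ee

Range (ii) needs one more estimate. In the variable $x=sy$, Eqs.~(\ref{m1}) and (\ref{m2}) read $(\partial_x^2-1)(\chi,\psi)=0$, up to terms whose coefficients are $\Ot(\sqrt\gamma)$. The Dirichlet Green function of $\partial_x^2-1$ and its first derivative are bounded by $e^{-|x-x'|}$. Iteration therefore gives a unique solution for given surface values $(\chi,\psi)(0)$. This solution and its $x$ derivative equal $(\chi,\psi)(0)e^x$, up to $\Ot(\sqrt\gamma)$ times the surface values. By Eqs.~(\ref{kin}) and (\ref{jest}), $\zeta=-\psi+\Ot(\sqrt\gamma)(|\chi|+|\psi|+|K|)$ at the surface. In this range, then, the surface values $(\chi,\zeta,K)$ parametrize the interior solutions, and $\gamma m_b=\Ot(\sqrt\gamma\,m_s)$.

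In either range, Eqs.~(\ref{i2}), (\ref{j2}), (\ref{x1}) and (\ref{x3}) now read, up to $\Ot(\epsilon)$,
\begin{gather}
LH=(L+2\gamma s^2)K+2L\chi+8\gamma\chi'+4\gamma\Pi\;,\label{r1}\\
6\zeta-H-2\gamma s^2\chi-2v^2(L\chi+K+2\zeta)=4\gamma\chi'\;,\label{r2}\\
K+Lj_+=-2(L+1)\zeta\;,\qquad 2(K-j_+)+\Xi(K+Lj_+)=0\;,\label{r3}
\end{gather}
with $j_+=\chi-4\gamma\chi'/L$. Solving Eqs.~(\ref{r3}) gives
\be
K=(L\Xi-2)\zeta\;,\qquad \chi=-(\Xi+2)\zeta+\frac{4\gamma}{L}\chi'\;.
\label{s1}
\ee
Inserting these and Eq.~(\ref{r1}) into Eq.~(\ref{r2}), we arrive at an equation for the surface displacement, to the same accuracy,
\be
\left[\mathcal D+\frac{4(L+1)}{L}\gamma s^2\right]\zeta=\frac{4\gamma}{L}\,\mathcal S\;,
\label{s2}
\ee
where
\be
\mathcal D=12+4Lv^2-(L-2)\Xi\;,\qquad \mathcal S=(L+4+2Lv^2)\chi'(0)+\Pi(0)\;.
\label{DS}
\ee
We write $\mathcal D_0$ for the value of $\mathcal D$ at $\Xi=\Xi_0$. It tends to $-\infty$ as $-(L-2)\ln(1/\gamma)$.

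\subsection{Frequencies of the fluid modes}

In range (i), Eqs.~(\ref{s1}) and (\ref{s2}) imply $m_s=\Ot(\gamma m_b)$ and so $\epsilon=\Ot(\gamma^{3/2}m_b)$. One of the three conditions fixes $K(0)$, which is a free constant in the solution of Eq.~(\ref{m3}). The other two are boundary conditions for the fluid. With $\xi=\Pi'/z=\zeta+j$, they read
\be
\chi(0)=\frac{4\gamma}{L}\left[\chi'(0)-\frac{(\Xi+2)\mathcal S}{\mathcal D}\right]\;,\qquad
\xi(0)=\frac{4\gamma}{L}\left[\frac{\mathcal S}{\mathcal D}-\chi'(0)\right]\;,
\label{bc}
\ee
up to $\Ot(\gamma^{3/2}m_b)$. The fluid equations are
\be
(\mu\Delta+z)\chi=-2\Pi\;,\qquad \Pi'=z\xi\;,\qquad \xi'+2\xi=-\Pi-(L-2)\chi\;.
\label{fl}
\ee

Consider a family of solutions of Eq.~(\ref{fl}) that obey the core conditions, and let $\delta$ denote a variation along the family. Multiplying the bracket below by $e^{2y}$, differentiating and using Eq.~(\ref{fl}), one finds
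\begin{gather}
\mathcal N\,\delta z=\left[(L-2)\mu(\chi'\delta\chi-\chi\,\delta\chi')+2(\xi\,\delta\Pi-\Pi\,\delta\xi)\right]_{y=0}\;,\label{green}\\
\mathcal N=\int_{-\Lambda}^0e^{2y}\left[(L-2)\chi^2+2\xi^2\right]dy\;.\label{norm}
\end{gather}

At $\gamma=0$, the conditions (\ref{bc}) are $\chi(0)=\xi(0)=0$. Define
\be
\nu=\sqrt{2(L-2)}\;,\qquad \kappa_\pm^2=\w^2\pm\nu\w-1\;,\qquad S_\pm(y)=\frac{\sin\kappa_\pm(y+\Lambda)}{\sin\kappa_\pm\Lambda}\;.
\ee
The functions $S_\pm$ are real for real $\w$, including when $\kappa_\pm^2\leq0$. The solution that obeys the core conditions and $\chi(0)=0$ is
\be
\chi=e^{-y}(S_+-S_-)\;,\qquad \Pi=\tfrac12\nu\w\,e^{-y}(S_++S_-)\;.
\label{eig}
\ee
The remaining condition, $\xi(0)=0$, quantizes the frequency:
\be
\kappa_+\cot\kappa_+\Lambda+\kappa_-\cot\kappa_-\Lambda=2\;.
\label{quant}
\ee
For $\w>\nu/2$, the left side falls from $+\infty$ to $-\infty$ between consecutive poles, so there are infinitely many roots. Every positive root $\w_0$ is simple, because Eq.~(\ref{green}) gives $d\xi(0)/dz=-\mathcal N/(2\nu\w_0)\neq0$ there.

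\subsection{Damping of the fluid modes}

The damping is far smaller than the error terms above, so it has to be isolated with some care. To do so, treat $\Xi$ as an independent parameter in the disk $|\Xi-\Xi_0|<1$. The exact boundary conditions are analytic in $z$ and $\Xi$, and they are real when both are real. A simple root of Eq.~(\ref{quant}) therefore continues to a unique analytic root $z(\Xi)=\w_0^2+\Ot(\gamma)$, which is exactly real for real $\Xi$. All of the damping comes from ${\rm Im}\,\Xi$.

By Cauchy's estimate, the error bounds may be differentiated with respect to $\Xi$. The variations of $\chi'(0)$ and $\Pi(0)$ are $\Ot(\gamma)$, so they affect Eqs.~(\ref{bc}) and (\ref{green}) only at order $\Ot(\gamma^2)$. Using $\mathcal D+(L-2)(\Xi+2)=2(L+4+2Lv^2)$, we find from Eq.~(\ref{bc}) that
\be
\frac{d\chi(0)}{d\Xi}=-\frac{8\gamma(L+4+2Lv^2)\mathcal S}{L\mathcal D^2}\;,\qquad
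\frac{d\xi(0)}{d\Xi}=\frac{4\gamma(L-2)\mathcal S}{L\mathcal D^2}\;,
\ee
up to $\Ot(\gamma^{3/2})$. In Eq.~(\ref{green}), these combine into a perfect square,
\be
\frac{dz}{d\Xi}=-\frac{8\gamma(L-2)\mathcal S^2}{L\mathcal D^2\mathcal N}+\Ot(\gamma^{3/2})\;.
\label{dz}
\ee

The quasinormal frequency is the fixed point of the map $\w\mapsto\sqrt{z(\Xi(\gamma\w))}$, which is a contraction near $\w_0$. Replacing $\Xi$ by ${\rm Re}\,\Xi$ on the real axis gives a real fixed point. Expanding about it, we obtain ${\rm Im}\,\w\simeq(dz/d\Xi)\,{\rm Im}\,\Xi/(2\w_0)$, into which Eqs.~(\ref{ImXi}) and (\ref{dz}) can be inserted.

We conclude that \emph{each positive root of Eq.~(\ref{quant}) gives a quasinormal mode with ${\rm Re}\,\omega=\gamma\w_0[1+\Ot(\gamma)]/R$ and, if $\mathcal S\neq0$, with damping rate}
\be
\frac1\tau=-{\rm Im}\,\omega=\frac{4(L-2)\,C_\ell^2\,\mathcal S^2\,\w_0^{2\ell}}{L\,\mathcal N}\;
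\frac{\gamma^{2\ell+3}}{\mathcal D_0^2\,R}\left[1+\Ot(\sqrt\gamma)\right]\;.
\label{damp}
\ee
Here $\mathcal N$ and $\mathcal S$ are evaluated on the eigenfunction (\ref{eig}) and do not depend on $\gamma$. Explicitly,
\be
\mathcal S=(L+4+2Lv^2)(\kappa_+\cot\kappa_+\Lambda-\kappa_-\cot\kappa_-\Lambda)+\nu\w_0\;.
\ee
For a given mode, this vanishes for at most one value of $v$, and $|{\rm Im}\,\omega|$ is then smaller still.

The quadrupole lifetime scales as $R\ln^2\gamma/\gamma^7$. In general, one power of $\gamma$ in Eq.~(\ref{damp}) is the inverse crossing time of the star. The other $2\ell+2$ are the transmission probability of the exterior barrier, which is absent when the interior is matched to a free wave.

\subsection{A growing surface mode}

In range (ii), the frequency is $\omega=i\sqrt\gamma\,\sigma$. The outgoing solution decays at infinity, and $\Xi=\Xi_0+\Ot(\sqrt\gamma)$ is real. The terms $\gamma\chi'$ and $\gamma\mathcal S$ are $\Ot(\sqrt\gamma\,m_s)$. Equations (\ref{s1}) and (\ref{s2}), with their error terms included, are then a real homogeneous system for $(K,\chi,\zeta)$. Its determinant is continuous in $\sigma$ and equals
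\be
\mathcal D_0+\frac{4(L+1)}{L}\sigma^2+\Ot(\sqrt\gamma)\;.
\ee
For small $\gamma$, this is negative at $\sigma=1$ and positive at $\sigma=\ln(1/\gamma)$, so it has a zero. Thus, \emph{for every $\ell\geq2$ and every fixed $v$, a star with small enough $\gamma$ has a purely growing mode with}
\be
{\rm Im}\,\omega=\frac1R\sqrt{\frac{\gamma L|\mathcal D_0|}{4(L+1)}}\left[1+\Ot(\sqrt\gamma)\right]
\;\simeq\;\frac1R\sqrt{\frac{L(L-2)}{4(L+1)}\,\gamma\ln\frac1\gamma}\;.
\label{surf}
\ee
The corresponding gravastar mode has a growth rate of order $1/R$ in the black hole limit \cite{MP}. Here the rate tends to zero, although it is large compared with the frequencies of the fluid modes.

\section{Overview}

Among perfect string fluids, causality and short-wavelength stability leave only one linear response for the defrosted star. With it, the interior problem is exactly solvable, and Eqs.~(\ref{main}), (\ref{grav}) and (\ref{odd}) give all five branches for each $\ell\geq2$. The scaling $\omega\sim\gamma/R$ of the fluid modes, found in \cite{BMS1}, is confirmed. Their dispersion relation is different, and their damping rate (\ref{damp}) is much smaller than $\gamma^2/R$.

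These long lifetimes do not imply a long signal. Unless the core is large, the radial instability (\ref{radrate}) develops on the time scale $R/\gamma$ of the oscillations themselves. With a fluid surface layer, the instability (\ref{surf}) is faster still. Both rates vanish as $\gamma\to0$, so neither conflicts with the stability of the undeformed frozen star.

The results rest on different assumptions. Those of Section 4 are exact in $\gamma$ and require only that the bulk be an admissible string fluid. Stratified or elastic media lie outside this class, as does the dyonic source of \cite{BMS3}, whose flux form is not simple. Those of Section 5 are asymptotic in $\gamma$ and also use a reflecting core and a thin fluid layer. We have not treated $\ell=1$ or the nonlinear outcome of the instabilities. A stable defrosted star with a small core would need a different bulk medium, since no change to the core or surface can prevent the radial growth.

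\appendix

\section{Junction conditions}

On either side of the surface, let $l$ be the proper radial distance and write
\be
ds^2=-N^2(1-HY)dt^2+2NJY\,dt\,dl+(1+HY)dl^2+r^2(1+KY)d\Omega^2\;.
\ee
At $r=1$, we have $N=dr/dl=\sqrt\gamma$ on both sides. The acceleration $a=\partial_l\ln N$ is $\sqrt\gamma$ inside and $(1-\gamma)/(2\sqrt\gamma)$ outside. The surface lies at $l=l_0Y$, with $l_0=\zeta/\sqrt\gamma$, and its induced metric is
\be
\bar g_{ij}dx^idx^j=-N^2\left[1+(2al_0-H)Y\right]dt^2+\left[1+(K+2\zeta)Y\right]d\Omega^2\;.
\label{ind}
\ee
This has no $tA$ part and no trace-free angular part. For $\ell\geq2$, that property fixes the coordinates on the surface, so they agree on the two sides.

The extrinsic curvature has $\mathcal K_{tA}=-(\partial_tl_0+NJ/2)D_AY$, and its trace-free angular part is that of $-l_0D_AD_BY$. With brackets denoting the outside value minus the inside one, Israel's conditions \cite{Israel} are
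\be
[\mathcal K_{ij}]=-(\Sigma+P)u_iu_j-\tfrac12\Sigma\,\bar g_{ij}\;.
\ee
In the background, they give $\Sigma=0$ and $P=[a]$. At first order, the trace-free part gives $[\zeta]=0$. Continuity of Eq.~(\ref{ind}) then gives $[K]=0$ and $[H]=2Pl_0$. Since $u_A=-\sqrt\gamma\,s\chi D_AY$, the $tA$ component gives $[J]=2P\sqrt\gamma\,s\chi$. These are Eqs.~(\ref{j1}).

Two Israel conditions remain, the $tt$ component and the angular trace. By the Codazzi equation, the surface stress that is read off from $[\mathcal K_{ij}]$ has divergence $T_{\mu i}\hat n^\mu$, with $T$ the interior stress and $\hat n$ the outward normal. Suppose that the stress of the layer obeys the same balance law. The difference of the two stresses is then conserved, and it has only $tt$ and angular-trace components. For $s\neq0$ and $\ell\geq2$, conservation forces both to vanish. The two remaining conditions are therefore equivalent to the balance of energy and of tangential momentum in the layer.

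No energy enters the layer, because it moves with the bulk. Energy balance gives $\delta\Sigma=-P(L\chi+K+2\zeta)Y$, where the bracket is the fractional change in area per string. The tangential acceleration of the layer follows from Eq.~(\ref{ind}) and equals $(\zeta-H/2-\gamma s^2\chi)D_AY$. The component of $k$ along the surface is $\gamma^{-1/2}(\zeta-\gamma\chi')D_AY$, and the strings exert a force of $p-q=-\mu$ times this. Momentum balance thus reads
\be
P\left[\zeta-\tfrac12H-\gamma s^2\chi-v^2(L\chi+K+2\zeta)\right]=\frac{\mu}{\sqrt\gamma}(\gamma\chi'-\zeta)\;,
\ee
which is Eq.~(\ref{j2}).

\section{The exterior solution}

Let $\lambda=(L-2)/2$ and $\widehat J=J/(-i\omega)$. In vacuum, $(H,J,K)$ obey three first-order radial equations. These preserve the algebraic constraint \cite{RWZ}
\be
\left(\lambda+\frac{3M}{r}\right)H+\left[\frac{\omega^2r^2}{f}-\lambda-\frac{M(r-3M)}{r^2f}\right]K+\left(\frac{ML}{2r^2}-\omega^2r\right)\widehat J=0\;.
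\ee
The constrained system is equivalent to the Zerilli equation, through
\be
\Psi=\frac{r^2K-rf\widehat J}{\lambda r+3M}\;,\qquad
\Psi_*=K-\frac{\lambda(\lambda+1)r^2+3\lambda Mr+6M^2}{r^2(\lambda r+3M)}\,\Psi\;.
\ee
Setting $r=1$, $f=\gamma$ and $-i\omega=\gamma s$ gives Eqs.~(\ref{x1}) and (\ref{x2}).

We use three standard results on Schwarzschild perturbations.
\begin{enumerate}
\item In the near zone $|\omega|r\ll1$, the outgoing solution is proportional to the static solution that decays at infinity. The relative corrections are of order $M\omega$, up to logarithms \cite{SCP,MST}.
\item If $X$ solves the Regge--Wheeler equation, then $WX+X_*$ solves the Zerilli equation, where $W=L(L-2)/(12M)+O(f)$. The two equations have the same transmission probability \cite{Chandra}.
\item At low frequency, that probability is $\Gamma=4C_\ell^2(2M\omega)^{2\ell+2}[1+O(M\omega)]$ \cite{SCP}.
\end{enumerate}

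The decaying static Regge--Wheeler solution is $X=(2M/r)^\ell\,{}_2F_1(\ell-1,\ell+3;2\ell+2;2M/r)$. For small $f$, it is proportional to
\be
\ln f+\sum_{i=1}^{\ell-2}\frac1i+\sum_{i=1}^{\ell+2}\frac1i+O(f\ln f)\;.
\ee
At the surface, $\partial_{r_*}\ln f=1-\gamma$ and $\Psi/\Psi_*=X/X_*+1/W+\Ot(\gamma)$. This gives Eq.~(\ref{Xi0}).

For real $\omega$, normalize the outgoing solution to $e^{i\omega r_*}$ at infinity. Flux conservation gives ${\rm Im}(\overline\Psi\Psi_*)=\omega$, and so ${\rm Im}\,\Xi=\omega/|\Psi_*|^2$. Now take the Wronskian of $\Psi$ with the solution that behaves as $e^{-i\omega r_*}$ when $r_*\to-\infty$. Evaluated at infinity, its squared modulus is $4\omega^2/\Gamma$. Evaluated at the surface, for $\omega$ of order $\gamma$, it is $|\Psi_*|^2[1+\Ot(\gamma)]$. Hence ${\rm Im}\,\Xi=\Gamma\,[1+\Ot(\gamma)]/(4\omega)$, which is Eq.~(\ref{ImXi}).

\end{document}
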